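\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddb}{\partial\overline{\partial}}
\newcommand{\m}{{\mathfrak m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\im}{im}

\title[Torus actions on $\ddb$-manifolds]{Torus actions and special Hermitian metrics on $\ddb$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 32M05; Secondary 32M25, 53C55}
\keywords{$\ddb$-lemma, torus bundle, holomorphic vector field, balanced, toral rank}

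\begin{abstract}
We study holomorphic actions of complex tori on compact complex manifolds satisfying the $\ddb$-lemma. We prove that a non-zero holomorphic vector field with relatively compact complex flow pairs non-trivially with a closed holomorphic $1$-form. No K\"ahler or transverse K\"ahler metric is assumed. It follows that the universal cover and the cohomology split, so that the toral rank conjecture holds for these actions. Then we determine all principal torus bundles, over an arbitrary compact base, which satisfy the $\ddb$-lemma, and we deduce Popovici's conjecture on balanced metrics for towers of such bundles over any balanced manifold. Finally, we show that the identity component of the kernel of the Jacobi homomorphism is Stein. The two conjectures are proved only in the cases just described.
\end{abstract}

\maketitle

\section{Introduction}

Many properties of compact K\"ahler manifolds can be stated without mentioning a metric, and it is natural to ask which of them depend only on Hodge theory. A compact complex manifold $X$ is called a {\em $\ddb$-manifold} if its differential forms satisfy
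\begin{equation}\label{ddbar}
\ker\partial\cap\ker\db\cap(\im\partial+\im\db)=\im\ddb\,.
\end{equation}
This condition was studied by Deligne, Griffiths, Morgan and Sullivan \cite{DGMS}. It holds on manifolds bimeromorphic to K\"ahler ones, and also on many others. The present paper concerns its effect on holomorphic symmetries. All manifolds are assumed to be connected.

On a compact K\"ahler manifold, a holomorphic vector field without zeros pairs non-trivially with some holomorphic $1$-form. This is a theorem of Carrell and Lieberman \cite{CL}. By Fujiki \cite{Fujiki} and Lieberman \cite{Lieberman}, the kernel of the Jacobi homomorphism $\Aut^0(X)\to\Alb(X)$ is a linear algebraic group. Earlier, Blanchard \cite{Blanchard} had shown that a holomorphic principal torus bundle is K\"ahler precisely when the base is K\"ahler and the real characteristic class vanishes. For Hopf and Calabi--Eckmann manifolds, on the other hand, the Jacobi kernel contains an elliptic curve. The cohomology of principal torus bundles was studied by H\"ofer \cite{Hofer}. Ishida and Kasuya \cite{IK} considered more generally the foliations defined by complex subgroups of compact tori, and obtained models for the cohomology in the presence of a transverse K\"ahler structure.

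Two open problems lead one to consider torus actions when no such structure is available. Recall that a Hermitian metric with fundamental form $\Omega$ on a manifold of complex dimension $n$ is {\em balanced} if $d\Omega^{n-1}=0$, {\em SKT} if $\ddb\Omega=0$ and {\em Gauduchon} if $\ddb\Omega^{n-1}=0$. Popovici \cite{Popovici} conjectured that every $\ddb$-manifold admits a balanced metric. Principal torus bundles are a natural test, since they are often non-balanced even when the base is balanced. The second problem is Halperin's toral rank conjecture \cite{Halperin}. It predicts that if a real torus of dimension $r$ acts almost freely on a compact manifold, then the sum of the Betti numbers is at least $2^r$.

We call a holomorphic vector field {\em bounded} if its complex one-parameter group is relatively compact in $\Aut(X)$. The fields induced by a holomorphic action of a compact complex torus are bounded. Our main result is the following.

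\begin{teo}\label{main}
Let $X$ be a $\ddb$-manifold and let $v_1,\ldots,v_k$ be linearly independent bounded holomorphic vector fields. Then:
\begin{enumerate}
\item there are closed holomorphic $1$-forms $\alpha_1,\ldots,\alpha_k$ with $\alpha_a(v_b)=\delta_{ab}$;
\item the universal cover of $X$ is biholomorphic to a product $\C^k\times Y$;
\item the Dolbeault cohomology of $X$ is a free module over the exterior algebra generated by the classes of $\alpha_1,\ldots,\alpha_k,\overline\alpha_1,\ldots,\overline\alpha_k$.
\end{enumerate}
In particular $h^{p,q}(X)\geq\binom kp\binom kq$ and $\sum_j b_j(X)\geq 2^{2k}$.
\end{teo}

We do not settle either conjecture in general. Theorem \ref{main} gives the toral rank conjecture for holomorphic actions of complex tori on $\ddb$-manifolds. It also gives a complete answer to the question of which principal torus bundles are $\ddb$-manifolds, and shows that passing to such a bundle cannot turn a balanced manifold into a counterexample to Popovici's conjecture. The base is not assumed to satisfy the $\ddb$-lemma: this is part of the conclusion.

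In Section 2 we construct the forms $\alpha_a$. The argument combines the operator $\db+\iota_v$ of \cite{CL} with the principle of two types of \cite{DGMS}. In Section 3 we complete the proof of Theorem \ref{main}. In Section 4 we compare special metrics on $X$ with transverse ones, and we show that $X$ is K\"ahler as soon as $k\geq n-2$. Section 5 deals with principal torus bundles, and the last section with the automorphism group.

\section{Bounded vector fields and holomorphic $1$-forms}

Let $X$ be a compact complex manifold. Holomorphic vector fields are regarded as sections of $T^{1,0}X$, so that the complex flow of $v$ is generated by the real fields $v+\overline v$ and $i(v-\overline v)$. We begin with some standard facts, which do not require the $\ddb$-lemma (compare \cite{IK}).

\begin{lemm}\label{bounded}
The bounded holomorphic vector fields form a complex subspace of the centre of the Lie algebra of $\Aut(X)$. A non-zero bounded field has no zeros.
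\end{lemm}

\begin{proof}
Let $v$ be bounded, with flow $\varphi_t$, $t\in\C$. The map $t\mapsto{\rm Ad}(\varphi_t)$ is entire and bounded, hence constant, so $v$ is central. Thus the flow of a linear combination of two bounded fields lies in the product of two compact sets, and the first claim follows.

Suppose that $v(x)=0$. Then $t\mapsto (d\varphi_t)_x\in GL(T^{1,0}_xX)$ is entire and bounded, so it is identically the identity. By averaging, the $\varphi_t$ are isometries of a Riemannian metric. An isometry is determined by its $1$-jet at a point, and therefore $v=0$.
\end{proof}

Fix a complex vector space $\m$ of bounded holomorphic vector fields, and let $K$ be the closure in $\Aut(X)$ of the group generated by their flows. It is a compact connected abelian Lie group which fixes every element of $\m$. We denote by $A(X)$ the double complex of complex-valued smooth forms, and by $A^K$ the subcomplex of $K$-invariant forms.

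For $v\in\m$ the contraction $\iota_v$ preserves $A^K$. Both $v+\overline v$ and $i(v-\overline v)$ belong to the Lie algebra of $K$, so the Lie derivative $L_v=d\iota_v+\iota_vd$ vanishes on $A^K$. Separating types, we obtain
\begin{equation}\label{anti}
\partial\iota_v+\iota_v\partial=0\,,\qquad \db\iota_v+\iota_v\db=0\qquad\text{on }A^K.
\end{equation}
If $X$ is a $\ddb$-manifold, then \eqref{ddbar} also holds in $A^K$, because a $\ddb$-primitive of an invariant form can be averaged over $K$.

\begin{prop}\label{oneform}
Let $X$ be a $\ddb$-manifold and let $v\in\m$ be non-zero. Then there is a closed holomorphic $1$-form $\alpha$ with $\alpha(v)=1$.
\end{prop}

\begin{proof}
All forms in this proof belong to $A^K$. Put $D=\db+\iota_v$. By \eqref{anti},
$$
D^2=0\,,\qquad D\partial+\partial D=0\,.
$$

We first show that the constant function $1$ is $D$-exact. By Lemma \ref{bounded} there is a $(1,0)$-form $\theta$ with $\theta(v)=1$, and we may average it over $K$. Then $\iota_v\db\theta=-\db\iota_v\theta=0$, so that
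$$
D\big(\theta\wedge(\db\theta)^j\big)=(\db\theta)^j+(\db\theta)^{j+1}.
$$
Since $(\db\theta)^{n+1}=0$ for $n=\dim_\C X$, the form
$$
a=\sum_{j=0}^{n}(-1)^j\,\theta\wedge(\db\theta)^j
$$
satisfies $Da=1$.

Next we claim that every $b\in\partial A^K$ with $Db=0$ is of the form $D\partial c$. Write $b=b_0+\cdots+b_q$, where $b_j$ has antiholomorphic degree $j$. Each $b_j$ is $\partial$-exact. As $\iota_v$ preserves the antiholomorphic degree, the top component of the equation $Db=0$ is $\db b_q=0$. By \eqref{ddbar} we have $b_q=\db\partial c'$, where $c'$ has antiholomorphic degree $q-1$. If $q=0$, this means that $b=0$. If $q>0$, the form
$$
b-D\partial c'=b+\partial Dc'
$$
is again $\partial$-exact and $D$-closed, and its components have antiholomorphic degree at most $q-1$. The claim follows by induction on $q$.

Now $D\partial a=-\partial Da=0$, so the claim gives $\partial a=D\partial c=-\partial Dc$ for some $c$. Hence $a'=a+Dc$ satisfies
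$$
\partial a'=0\,,\qquad Da'=1\,.
$$
Let $\beta$ be the $(1,0)$-component of $a'$. The components of type $(2,0)$ and $(0,0)$ of these two equations are
$$
\partial\beta=0\,,\qquad\beta(v)=1\,.
$$
The form $\db\beta$ is $\partial$-closed and $\db$-exact. By \eqref{ddbar}, $\db\beta=\db\partial f$ for a $K$-invariant function $f$. Thus $\alpha=\beta-\partial f$ is a closed $(1,0)$-form, and $\alpha(v)=1-v(f)=1$.
\end{proof}

\begin{remark}
{\em The proof uses the $\ddb$-lemma in arbitrarily high degrees, although the conclusion concerns $1$-forms. It also needs the compactness of the whole complex flow, which gives the first identity in \eqref{anti}. In particular it does not apply to a general holomorphic action of a real circle.}
\end{remark}

\section{Splitting of the universal cover and of the cohomology}

Let $X$ be a $\ddb$-manifold and let $v_1,\ldots,v_k$ be a basis of $\m$. If $\alpha$ is a holomorphic $1$-form and $v\in\m$, then $\alpha(v)$ is a holomorphic function, hence a constant. This defines a linear map from the space of closed holomorphic $1$-forms to $\m^*$, which is onto by Proposition \ref{oneform}. We fix closed holomorphic $1$-forms $\alpha_a$ with
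$$
\alpha_a(v_b)=\delta_{ab}\,.
$$
By Cartan's formula they are preserved by the flows of the $v_b$, and so by $K$.

We call a form {\em basic} if it belongs to
$$
B=\{\gamma\in A^K\ :\ \iota_v\gamma=\iota_{\overline v}\gamma=0\text{ for all }v\in\m\}\,.
$$
By \eqref{anti} and its conjugate, $B$ is a double subcomplex of $A^K$. Let $E$ be the exterior algebra generated by the $\alpha_a$ and the $\overline\alpha_a$, with zero differentials.

\begin{lemm}\label{split}
The wedge product is an isomorphism of double complexes $B\otimes E\to A^K$. Moreover $B$ satisfies \eqref{ddbar}.
\end{lemm}

\begin{proof}
At each point, the complexified cotangent space is the direct sum of the span of the $\alpha_a,\overline\alpha_a$ and the annihilator of the $v_b,\overline v_b$. So every form has a unique expression $\sum\gamma_{IJ}\wedge\alpha_I\wedge\overline\alpha_J$ in which the $\gamma_{IJ}$ are killed by all $\iota_{v_b}$ and $\iota_{\overline v_b}$. By uniqueness, the form is $K$-invariant exactly when all $\gamma_{IJ}$ are. This isomorphism commutes with $\partial$ and $\db$, since the $\alpha_a$ are closed. In particular $B$ is a direct summand of the double complex $A^K$, and it inherits \eqref{ddbar}.
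\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
By Lemma \ref{bounded} we may take for $\m$ the span of $v_1,\ldots,v_k$. The first statement has just been proved.

The fields $v_a$ commute, so they define a holomorphic action of $\C^k$ on $X$, which lifts to the universal cover $\widetilde X$. Choose $f=(f_1,\ldots,f_k)\colon\widetilde X\to\C^k$ such that $df_a$ is the lift of $\alpha_a$. Then $f$ is holomorphic and $f(t\cdot x)=f(x)+t$. Hence $Y=f^{-1}(0)$ is a complex submanifold, and
$$
\C^k\times Y\longrightarrow\widetilde X\,,\qquad(t,y)\longmapsto t\cdot y\,,
$$
is a biholomorphism with inverse $x\mapsto\big(f(x),(-f(x))\cdot x\big)$.

On a $\ddb$-manifold, $H^{p,q}_{\db}(X)$ is canonically a subspace of $H^{p+q}(X,\C)$. As $K$ is connected, it acts trivially on this space. Averaging then shows that $A^K$ computes the Dolbeault cohomology of $X$, and Lemma \ref{split} gives
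$$
H^{*,*}_{\db}(X)\cong H^{*,*}_{\db}(B)\otimes E\,.
$$
This is the third statement. The inequalities follow from $H^{0,0}_{\db}(B)=\C$ and from the Hodge decomposition.
\end{proof}

\begin{corol}
If a compact complex torus of real dimension $r$ acts holomorphically and almost effectively on a $\ddb$-manifold $X$, then $b_1(X)\geq r$ and the sum of the Betti numbers of $X$ is a positive multiple of $2^r$.
\end{corol}

\section{Special Hermitian metrics}

We keep the notation of Section 3, and we put $n=\dim_\C X$ and $m=n-k$. The kernels of the $\alpha_a$ intersect in a holomorphic subbundle $\mathcal H\subset T^{1,0}X$ of rank $m$. By a {\em transverse Hermitian form} we mean a real basic $(1,1)$-form $F$ which is positive definite on $\mathcal H$. We call it K\"ahler, SKT, balanced or Gauduchon if, respectively,
$$
dF=0\,,\qquad\ddb F=0\,,\qquad dF^{m-1}=0\,,\qquad\ddb F^{m-1}=0\,.
$$
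To pass from $F$ to a metric on $X$ we use the usual ansatz for torus bundles (see e.g. \cite{GGP}), with the closed forms $\alpha_a$ as connection forms.

\begin{prop}\label{metrics}
Let $X$ be a $\ddb$-manifold and assume $k\geq1$ and $m\geq 2$. Then $X$ admits a K\"ahler, SKT, balanced or Gauduchon metric if and only if it admits a transverse Hermitian form of the same kind.
\end{prop}

\begin{proof}
Let $\tau=i\sum_a\alpha_a\wedge\overline\alpha_a$. If $F$ is a transverse Hermitian form, then $\Omega=F+\tau$ is positive definite and $d\Omega=dF$. Moreover
$$
\Omega^{n-1}=\binom{n-1}{k}F^{m-1}\wedge\tau^k+\binom{n-1}{k-1}F^{m}\wedge\tau^{k-1}.
$$
The last term is closed, because a basic form of degree $2m+1$ vanishes. Hence each of the four properties passes from $F$ to $\Omega$.

Conversely, let $\Omega$ be a K\"ahler or SKT form on $X$. After averaging we may assume $\Omega\in A^K$. Its component $F$ in $B\otimes1$ agrees with $\Omega$ on $\mathcal H$. By Lemma \ref{split}, $F$ is a transverse K\"ahler or SKT form, respectively.

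If $\Omega$ is balanced or Gauduchon, let $\Psi$ be the average of $\Omega^{n-1}$ over $K$, and let $\Psi_0\wedge\tau^k$ be its component in $B\otimes E^{k,k}$. Then $\Psi_0$ is a real basic $(m-1,m-1)$-form, which is closed or $\ddb$-closed, respectively. If $\xi$ is a non-zero $(1,0)$-covector annihilating $v_1,\ldots,v_k$, then
$$
\Psi_0\wedge\tau^k\wedge i\xi\wedge\overline\xi=\Psi\wedge i\xi\wedge\overline\xi>0\,.
$$
Indeed, every other component of $\Psi$ lacks one of the factors $\alpha_a,\overline\alpha_a$ and contributes nothing in top degree. So $\Psi_0$ is strictly positive on $\mathcal H$. By Michelsohn's observation \cite{Michelsohn}, on a complex vector space of dimension $m\geq2$ the map $F\mapsto F^{m-1}$ is a diffeomorphism from strictly positive $(1,1)$-forms onto strictly positive $(m-1,m-1)$-forms. Thus $\Psi_0=F^{m-1}$ for a unique smooth form $F$ which is positive on $\mathcal H$ and killed by the $\iota_{v_b},\iota_{\overline v_b}$. By uniqueness $F$ is $K$-invariant, and the proof is complete.
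\end{proof}

For the next result, and only there, we use the recent solution of the Streets--Tian conjecture by Chen and Zheng \cite{CZ}: {\em a compact complex manifold carrying a closed real $2$-form with positive definite $(1,1)$-part admits a K\"ahler metric.}

\begin{teo}\label{codim2}
A $\ddb$-manifold of complex dimension $n\geq3$ with at least $n-2$ linearly independent bounded holomorphic vector fields admits a K\"ahler metric.
\end{teo}

\begin{proof}
If $m\leq1$, take for $F$ the component in $B\otimes1$ of any $K$-invariant Hermitian form. It is closed for degree reasons, so $F+\tau$ is K\"ahler.

Let $m=2$. Every compact complex manifold has a Gauduchon metric \cite{Gauduchon}. By Proposition \ref{metrics} there is a transverse Hermitian form with $\ddb F=0$, and so $\Omega=F+\tau$ is SKT. By \eqref{ddbar}, $\partial\Omega=\db\partial\gamma$ for a $(1,0)$-form $\gamma$. Then $\Omega-\partial\gamma-\db\overline\gamma$ is a closed real $2$-form with $(1,1)$-part $\Omega$, and the theorem of Chen and Zheng applies.
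\end{proof}

\begin{remark}
{\em The bound $n-2$ is sharp, as shown by the product of a non-K\"ahler Moishezon threefold with a complex torus of dimension $n-3$.}
\end{remark}

\section{Principal torus bundles}

Let $T=V/\Lambda$ be a compact complex torus and let $\pi\colon X\to M$ be a holomorphic principal $T$-bundle over a compact complex manifold. By averaging there is a $T$-invariant $V$-valued $(1,0)$-form $\theta$ which restricts to the Maurer--Cartan form on the fibres. Then $d\theta=\pi^*\kappa$, where $\kappa$ is a closed $V$-valued $2$-form without $(0,2)$-part. The class $[\kappa]\in H^2(M,\Lambda\otimes\R)$ is the {\em real characteristic class} of the bundle. Blanchard's criterion has the following counterpart.

\begin{teo}\label{bundles}
The total space $X$ is a $\ddb$-manifold if and only if $M$ is a $\ddb$-manifold and $[\kappa]=0$. In this case $X$ admits a K\"ahler, SKT or balanced metric if and only if $M$ does.
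\end{teo}

\begin{proof}
Take for $\m$ the space of fundamental holomorphic vector fields, so that $K=T$ and $B=\pi^*A(M)$.

Assume that $X$ is a $\ddb$-manifold. The forms $\alpha_a$ of Theorem \ref{main} are the components of a closed connection form, so $[\kappa]=0$. By Lemma \ref{split}, $M$ is a $\ddb$-manifold. The statement about metrics is Proposition \ref{metrics} if $\dim_\C M\geq2$. If $\dim_\C M\leq1$, both manifolds are K\"ahler, since the form $F+\tau$ is closed.

Conversely, assume that $M$ is a $\ddb$-manifold and that $\kappa=d(\gamma^{1,0}+\gamma^{0,1})$. As $\kappa^{0,2}=0$, we have $\db\gamma^{0,1}=0$. By \eqref{ddbar}, $\partial\gamma^{0,1}=\db\partial f$ for a $V$-valued function $f$. Hence $\kappa=d(\gamma^{1,0}+\partial f)$, and
$$
\theta-\pi^*(\gamma^{1,0}+\partial f)
$$
is a closed connection form of type $(1,0)$. As in the proof of Lemma \ref{split}, it gives an isomorphism $A^T\cong A(M)\otimes E$. So $A^T$ satisfies \eqref{ddbar}.

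It remains to treat the non-invariant forms. Write $A(X)=A^T\oplus C$, where $C$ is the kernel of the averaging operator. The finite-dimensional representation of $T$ on $H^{p,q}_{\db}(X)$ is a sum of unitary characters $\chi$. For $v\in\m$ the operator $L_{\overline v}=\db\iota_{\overline v}+\iota_{\overline v}\db$ acts on it by zero, so $d\chi(\overline v)=0$. Since $d\chi$ is purely imaginary on real vectors, also $d\chi(v)=0$, and $\chi$ is trivial. Therefore $C$ is $\db$-acyclic. By conjugation it is also $\partial$-acyclic.

Put $Z^p=\ker\partial\cap C^{p,*}$. Then $Z^0=0$, and there are exact sequences
$$
0\longrightarrow Z^p\longrightarrow C^{p,*}\overset{\partial}{\longrightarrow}Z^{p+1}\longrightarrow0\,,
$$
compatible with $\db$ up to sign. By induction every $Z^p$ is $\db$-acyclic. So an element of $C$ which is both $\partial$-closed and $\db$-closed can be written as $\db z$ with $z\in\ker\partial\cap C=\partial C$. Thus $C$ satisfies \eqref{ddbar}, and so does $A(X)$.
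\end{proof}

\begin{corol}
Let $X=X_s\to X_{s-1}\to\cdots\to X_0$ be a tower of holomorphic principal torus bundles over a compact balanced manifold $X_0$. If $X$ is a $\ddb$-manifold, then it admits a balanced metric.
\end{corol}

\begin{proof}
By Theorem \ref{bundles} and descending induction, every $X_j$ is a $\ddb$-manifold. By the same theorem and ascending induction, every $X_j$ is balanced.
\end{proof}

\begin{ex}
{\rm The degeneration of the Fr\"olicher spectral sequence at $E_1$ cannot replace the $\ddb$-lemma. It holds for a primary Kodaira surface, which is a principal elliptic bundle over an elliptic curve with $[\kappa]\neq0$. All holomorphic $1$-forms on this surface vanish on the fibres, and it has no balanced metric.}
\end{ex}

\section{The automorphism group}

On a $\ddb$-manifold every holomorphic $1$-form $\alpha$ is closed, as one sees by applying \eqref{ddbar} to $\partial\alpha$. The group $\Aut^0(X)$ acts on the Albanese torus by translations, and this defines the Jacobi homomorphism $\Aut^0(X)\to\Alb(X)$. Let $G_0$ be the identity component of its kernel. It is a closed complex Lie subgroup, whose Lie algebra consists of the holomorphic vector fields annihilated by all holomorphic $1$-forms.

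We use the theorem of Matsushima and Morimoto \cite{MM}: {\em a connected complex Lie group is Stein if and only if the identity component of its centre is isomorphic to $\C^a\times(\C^*)^b$ for some $a,b$.}

\begin{lemm}\label{nonstein}
A connected complex Lie group which is not Stein contains a non-trivial relatively compact complex one-parameter subgroup.
\end{lemm}

\begin{proof}
Write the identity component of the centre as $\C^d/\Gamma$, with $\Gamma$ discrete, and let $W$ be the real span of $\Gamma$. If $W\cap iW=0$, a basis of $\Gamma$ is linearly independent over $\C$. Then $\C^d/\Gamma\cong\C^a\times(\C^*)^b$ and the group is Stein. Otherwise $W$ contains a complex line, whose image lies in the compact torus $W/\Gamma$.
\end{proof}

\begin{teo}
For every $\ddb$-manifold $X$ the group $G_0$ is Stein. In particular $\Aut^0(X)$ is Stein if $b_1(X)=0$. It is also Stein if $X$ is a non-K\"ahler $\ddb$-manifold of complex dimension three.
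\end{teo}

\begin{proof}
If $G_0$ were not Stein, Lemma \ref{nonstein} would give a non-zero bounded field annihilated by all holomorphic $1$-forms, contradicting Proposition \ref{oneform}. If $b_1(X)=0$, then $G_0=\Aut^0(X)$. Finally, if $X$ is a threefold and $\Aut^0(X)$ is not Stein, then $X$ has a non-zero bounded field, and it is K\"ahler by Theorem \ref{codim2}.
\end{proof}

\begin{remark}
{\em This is weaker than the theorem of Fujiki and Lieberman for K\"ahler manifolds, since a Stein group need not be linear. We do not know whether $G_0$ is linear for every $\ddb$-manifold.}
\end{remark}

\end{document}
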